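\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[A short proof of regularity for singular magnetic operators]
{A short proof of local regularity for anisotropic magnetic operators
with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siclari and Vita proved $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates for
anisotropic magnetic Schr\"odinger equations whose potential blows up like the
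inverse distance from a flat manifold $\Sigma_0$ of codimension $n\ge2$. Their
proof combines perforated domains, Liouville theorems and two blow-up arguments.

We give a short direct proof of both estimates. A weighted energy identity and a
freezing of the coefficients show that solutions vanish on $\Sigma_0$ at any rate
below the characteristic exponent. Classical interior estimates, on balls that do
not meet $\Sigma_0$, turn this decay into regularity.

The argument needs slightly weaker assumptions, and it also gives $C^{k,\alpha}$
estimates for every $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Fix integers $2\le n\le d$, write the points of $\R^d$ as
$z=(x,y)\in\R^{d-n}\times\R^n$, and set $\Sigma_0:=\{y=0\}$. This paper concerns
the regularity across $\Sigma_0$ of complex valued solutions of
\begin{equation}\label{eq_main}
\nabla_m^*\nabla_m u=0\quad\text{in }B_R,\qquad \nabla_mu:=iM\nabla u+Au .
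\end{equation}
We follow the setting and the notation of \cite{SV}. The magnetic potential is
\begin{equation}\label{def_A}
A(z)=\frac{a(x,y/|y|)}{|y|}+b(z),
\end{equation}
with $a:B_R'\times\Sph\to\R^d$ bounded and $b\in L^q(B_R,\R^d)$ for some $q>d$.
Here $B_R$, $B_R'$ and $B_R''$ are the balls of radius $R$ about the origin of
$\R^d$, $\R^{d-n}$ and $\R^n$. Vectors are split accordingly as $F=(F',F'')$. The
real $d\times d$ matrix $M$ is continuous, and $N:=M^TM$ satisfies
\begin{equation}\label{hp_elliptic}
\la|\xi|^2\le N(z)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for }\xi\in\R^d,
\end{equation}
where $0<\la\le\Lambda$. On the singular set we require a block structure and a
transversality condition: for $x\in B_R'$ and $\theta\in\Sph$,
\begin{equation}\label{hp_structure}
N(x,0)=\begin{bmatrix}N_1(x,0)&0\\0&N_3(x,0)\end{bmatrix},\qquad
\big(M^{-1}(x,0)\,a(x,\theta)\big)''\cdot\theta=0,
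\end{equation}
where the block $N_3$ is $n\times n$. A \emph{weak solution} of \eqref{eq_main} is
a function $u\in H^1(B_R,\C)$ such that $u/|y|\in L^2(B_R,\C)$ and
\begin{equation}\label{eq_weak}
\int_{B_R}\nabla_mu\cdot\overline{\nabla_m\phi}\,dz=0
\qquad\text{for all }\phi\in C_c^\infty(B_R\setminus\Sigma_0,\C).
\end{equation}

Boundedness and continuity for magnetic equations with Kato class potentials go
back to \cite{Ku}. A Hardy-type singularity at one point, which is the case $n=d$,
was treated by Felli, Ferrero and Terracini \cite{FFT} with a monotonicity formula.
The general case is due to Siclari and Vita \cite{SV}, and theirs is the only proof
we know. Adapting a scheme of \cite{CFV,Fi}, they remove a thin tube around
$\Sigma_0$ and prove estimates that are uniform in its radius. These come from two
blow-up arguments in the style of \cite{Si}, each with three regimes, and from a
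magnetic Liouville theorem. A second approximation and further a priori estimates
then remove an auxiliary smoothness assumption on $M$.

\subsection{Main results and techniques}

For a bounded tangent field $P$ and a bounded function $h\ge0$ on $\Sph$, let
\begin{equation}\label{def_mu}
\mu_1(P,h):=\inf\left\{\int_{\Sph}\big(|i\nabla_{\Sph}\psi+P\psi|^2+h|\psi|^2\big)
\,d\sigma:\ \psi\in H^1(\Sph,\C),\ \norm{\psi}_{L^2(\Sph)}=1\right\}.
\end{equation}
With all matrices evaluated at $(x,0)$, set
\begin{equation}\label{def_tildea}
\tilde a(x,\theta):=\frac{1}{|N_3^{1/2}\theta|}\,N^{1/2}M^{-1}
a\bigg(x,\frac{N_3^{1/2}\theta}{|N_3^{1/2}\theta|}\bigg).
\end{equation}
The characteristic exponent of \cite{SV} is
\begin{equation}\label{def_gamma}
\gamma_1(M,a):=\inf_{x\in B_R'}\left\{-\frac{n-2}{2}+
\sqrt{\Big(\frac{n-2}{2}\Big)^2+
\mu_1\big(\tilde a''(x,\cdot),|\tilde a'(x,\cdot)|^2\big)}\right\}.
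\end{equation}
In the next three theorems we assume \eqref{def_A}--\eqref{hp_structure} and
$\gamma_1(M,a)\ge\gamma_1^*>0$, we let $u$ be a weak solution of \eqref{eq_main},
and we fix $r\in(0,R)$.

\begin{theorem}[H\"older estimates]\label{thm_holder}
Let $d<q<\infty$, let $\omega_1,\omega_2$ be moduli of continuity, and suppose that
\begin{equation}\label{hp_L}
\norm{M}_{C^{0,\omega_1}(B_R)}+\norm{a}_{C^{0,\omega_2}(B_R'\times\Sph)}
+\norm{b}_{L^q(B_R)}\le L .
\end{equation}
If $\alpha\in(0,\gamma_1^*)\cap(0,1-d/q]$, then $u\in C^{0,\alpha}_{loc}(B_R,\C)$,
$u$ vanishes on $\Sigma_0\cap B_R$, and
\[
\norm{u}_{C^{0,\alpha}(B_r)}\le C\norm{u}_{L^2(B_R)} .
\]
For fixed $\omega_1,\omega_2$, the constant depends only on
$n,d,\la,\Lambda,q,L,r,R,\alpha,\gamma_1^*$.
\end{theorem}

\begin{theorem}[Schauder estimates]\label{thm_schauder}
Let $k\ge1$ be an integer and let $\alpha\in(0,1)$ satisfy $k+\alpha<\gamma_1^*$.
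Suppose that
\[
\norm{M}_{C^{k-1,\alpha}(B_R)}+\norm{a}_{C^{k-1,\alpha}(B_R'\times\Sph)}
+\norm{b}_{C^{k-1,\alpha}(B_R)}\le L .
\]
Then $u\in C^{k,\alpha}_{loc}(B_R,\C)$, the functions
$u,\nabla u,\dots,\nabla^ku$ vanish on $\Sigma_0\cap B_R$, and
\[
\norm{u}_{C^{k,\alpha}(B_r)}\le C\norm{u}_{L^2(B_R)} .
\]
The constant depends only on $n,d,\la,\Lambda,L,r,R,k,\alpha,\gamma_1^*$.
\end{theorem}

Theorem \ref{thm_holder} and the case $k=1$ of Theorem \ref{thm_schauder} contain
the main results of Siclari and Vita, namely \cite[Theorems 1.1 and 1.2]{SV}. (The
exponents $p$ and $q$ of their first statement are both $q$ here.) Indeed, the weak
solutions of \cite[Section 3]{SV} are weak solutions in our sense, and their
transversality condition, which is imposed in all of $B_R$, gives ours as $y\to0$.
Two of their hypotheses are not needed: the non-degeneracy condition
$(\frac{n-2}{2})^2+\inf_x\mu_1((M^{-1}a)''(x,\cdot),0)>0$, and, for $k=1$, the
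H\"older continuity of $a$ with an exponent larger than $\alpha$.

We derive both theorems from one decay estimate.

\begin{theorem}[Decay at the singular set]\label{thm_decay}
Assume \eqref{hp_L} and let $\gamma\in(0,\gamma_1^*)$. For all
$z_0\in\Sigma_0\cap B_r$ and $\rho>0$,
\begin{equation}\label{ineq_decay}
\norm{u}_{L^2(B_\rho(z_0)\cap B_R)}\le C\rho^{\gamma+d/2}\norm{u}_{L^2(B_R)} .
\end{equation}
The constant is as in Theorem \ref{thm_holder}, with $\gamma$ in place of $\alpha$.
\end{theorem}

The point is that $\gamma$ may be larger than $1$ although $M$ and $a$ are merely
continuous. At $\Sigma_0$ there is therefore no Taylor polynomial to subtract, and
all orders of regularity can be treated together.

The proof has three parts. For frozen coefficients, we test the equation with a
power of $|y|$ times the solution and use a Hardy inequality. This inequality has
the constant dictated by $\gamma_1^*$, at the price of an error containing
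$x$-derivatives. These derivatives solve the same equation, so an induction on the
power disposes of the error. Next, in the norm
$(\int|\nabla f|^2+|f|^2/|y|^2)^{1/2}$ the true covariant gradient is close to the
frozen one on small balls, and the decay passes to variable coefficients. Finally,
on a ball of radius proportional to $|y|$ around $(x,y)$ the rescaled potential is
regular, and classical estimates apply. No result of \cite{SV} is used. Besides
Sobolev embeddings and the one-dimensional Hardy inequality, we quote only the
textbook interior estimates stated in Section \ref{sec_regular}.

The individual tools are well known. The weighted identity is Agmon's \cite{Ag}.
Magnetic Hardy inequalities in polar coordinates are found in \cite{LW,FFT,SV}. The
commutator argument in Proposition \ref{prop_hardy} is a variant of the usual lower
bound of the magnetic energy by the field \cite{AHS}; see \cite{CT} for its use
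together with Agmon estimates when the field is singular. The freezing argument is
Campanato's \cite{Ca}; see \cite{DJV} for a version for degenerate equations.
Differentiating along the singular set and rescaling away from it are standard in
the theory of edge singularities \cite{Ma,MR,CDN}. Tangential difference quotients
and the linear change of variables behind \eqref{def_tildea} also appear in the
Liouville theorem of \cite{SV}.

\subsection{An application to tilted solenoids}

Let $d=3$, $n=2$, $M=\mathrm{Id}$, $b=0$ and
$a(\theta)=\frac12(-\theta_2\tan\beta,-\theta_2,\theta_1)$. In
\cite[Appendix A.1]{SV} this potential is obtained from a shrinking solenoid whose
loops are tilted by an angle $\beta$. It is shown there that $\gamma_1\to\infty$ as
$\beta\to\pi/2$, and regularity beyond $C^{1,\alpha}$ is suggested. Theorem
\ref{thm_schauder} confirms this: the wave functions are of class $C^{k,\alpha}$
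whenever $k+\alpha<\gamma_1$.

\section{Functional setting}\label{sec_setting}

\subsection{Notations and preliminaries}

The dot product is bilinear on $\C^d$. We write $\norm{f}_\Omega$ for the norm of
$L^2(\Omega)$, and $\norm{f}$ for that of $L^2(\R^d)$; compactly supported
functions are extended by zero. For a ball $B$, let $V(B)$ be the Hilbert space of
those $f\in H^1(B,\C)$ for which
\[
\norm{f}_{V(B)}^2:=\int_B\Big(|\nabla f|^2+\frac{|f|^2}{|y|^2}\Big)dz<\infty,
\]
and let $V_0(B)$ be the closure of $C_c^\infty(B\setminus\Sigma_0,\C)$ in $V(B)$.

Every $f\in V(B)$ with compact support in $B$ belongs to $V_0(B)$. To see this,
take a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since
$|\nabla(\chi(|y|/\e))|\le C/|y|$, dominated convergence gives
$\chi(|y|/\e)f\to f$ in $V(B)$ as $\e\to0$, and these functions can be mollified.

In $B_\rho$ we have $|y|\le\rho$, and so $\norm{f}_{B_\rho}\le\rho\norm{f}_{V(B_\rho)}$.
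The H\"older and Sobolev inequalities then give, for $q>d$,
\begin{equation}\label{ineq_b}
\norm{bf}_{B_\rho}\le\norm{b}_{L^q(B_\rho)}\norm{f}_{L^{2q/(q-2)}(B_\rho)}
\le C\rho^{1-d/q}\norm{b}_{L^q(B_\rho)}\norm{f}_{V(B_\rho)} .
\end{equation}
In particular $\nabla_m$ is bounded from $V(B_R)$ to $L^2(B_R)$, and \eqref{eq_weak}
holds for all $\phi\in V_0(B_R)$.

\begin{lemma}[Agmon identity]\label{lemma_agmon}
If $u$ is a weak solution of \eqref{eq_main} and $w$ is a real Lipschitz function
with compact support in $B_R$, then
\begin{equation}\label{eq_agmon}
\norm{\nabla_m(wu)}=\norm{u\,M\nabla w}.
\end{equation}
\end{lemma}

\begin{proof}
From $\nabla_m(wu)=w\nabla_mu+iuM\nabla w$, and the same formula for $w^2$, we get
\[
|\nabla_m(wu)|^2=\Rea\big(\nabla_mu\cdot\overline{\nabla_m(w^2u)}\big)
+|u|^2|M\nabla w|^2 .
\]
The first term on the right has zero integral, because $w^2u\in V_0(B_R)$.
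\end{proof}

\subsection{Hardy inequalities for the frozen operator}\label{subsec_hardy}

Put $\kappa:=\gamma_1^*+\frac{n-2}{2}>0$. Let $p:\Sph\to\R^d$ be a measurable field
such that
\begin{equation}\label{hp_p}
|p|\le K,\qquad p''(\theta)\cdot\theta=0,\qquad
\Big(\frac{n-2}{2}\Big)^2+\mu_1(p'',|p'|^2)\ge\kappa^2 .
\end{equation}
Freezing the coefficients will lead to the covariant gradient
\[
Df=(D'f,D''f):=i\nabla f+\frac{p(y/|y|)}{|y|}f .
\]

\begin{proposition}[Hardy inequalities]\label{prop_hardy}
There is $C_H=C_H(n,K,\kappa)$ such that, for every ball $B$ and every
$f\in V_0(B)$,
\begin{align}
\kappa\norm{f/|y|}&\le\norm{Df}+\norm{\nabla_xf},\label{ineq_hardy}\\
\norm{f}_{V(B)}&\le C_H\norm{Df}.\label{ineq_coercive}
\end{align}
\end{proposition}

\begin{proof}
By density we may take $f\in C_c^\infty(\R^d\setminus\Sigma_0,\C)$. Write
$y=t\theta$ with $t=|y|$. As $p''$ is tangent to the sphere,
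\[
|D''f|^2=|\partial_tf|^2+t^{-2}|i\nabla_{\Sph}f+p''f|^2 .
\]
We apply the Hardy inequality
$\int_0^\infty|\partial_tf|^2t^{n-1}dt\ge(\frac{n-2}{2})^2\int_0^\infty|f|^2t^{n-3}dt$
on each ray, and \eqref{def_mu} on each sphere. By \eqref{hp_p},
\begin{equation}\label{ineq_slices}
\kappa^2\norm{f/|y|}^2\le\norm{D''f}^2+I^2,\qquad I:=\norm{p'f/|y|}.
\end{equation}
The right-hand side is the squared norm of $Df-(i\nabla_xf,0)$, so
\eqref{ineq_hardy} follows from the triangle inequality.

To prove \eqref{ineq_coercive} we bound $I$, which is zero if $n=d$. For fixed
$t$ and $\theta$, the operator $X:=p'\cdot D'=ip'\cdot\nabla_x+|p'|^2/t$ is symmetric
in $L^2(\R^{d-n})$. Hence
\[
\partial_t\int\overline f\,Xf\,dx
=2\Rea\int\overline{\partial_tf}\,Xf\,dx-\frac{|p'|^2}{t^2}\int|f|^2\,dx .
\]
Multiply by $t^{n-1}$, integrate in $t$ and $\theta$, and integrate by parts in $t$
on the left. Since $|\partial_tf|\le|Df|$, we find
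\[
I^2=\Rea\int_{\R^d}\Big(2\,\overline{\partial_tf}+(n-1)\frac{\overline f}{|y|}\Big)
\,p'\cdot D'f\,dz\le2K\norm{Df}^2+(n-1)\,I\norm{Df}.
\]
Thus $I\le C\norm{Df}$, and \eqref{ineq_slices} gives $\norm{f/|y|}\le C\norm{Df}$.
Finally, $\norm{\nabla f}\le\norm{Df}+K\norm{f/|y|}$.
\end{proof}

\section{Interior estimates for regular potentials}\label{sec_regular}

We recall the interior $L^p$ and Schauder estimates for a scalar equation; see
\cite[Chapters 5 and 7]{GM}. Let $N$ be real and symmetric and satisfy
\eqref{hp_elliptic}. Let $0<r<R$ and let $u\in H^1(B_R)$ satisfy
\begin{equation}\label{eq_scalar}
\int N\nabla u\cdot\nabla\phi\,dz=\int(F\cdot\nabla\phi+f\phi)\,dz
\qquad\text{for all }\phi\in C_c^\infty(B_R,\R).
\end{equation}
\begin{enumerate}[(a)]
\item If $N$ is uniformly continuous, $2\le\ell<\infty$, $t>1$ and
$1/t\le1/\ell+1/d$, then
\[
\norm{u}_{W^{1,\ell}(B_r)}\le
C\big(\norm{u}_{H^1(B_R)}+\norm{F}_{L^\ell(B_R)}+\norm{f}_{L^t(B_R)}\big).
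\]
\item If $N\in C^{j,\alpha}(B_R)$ with $j\ge0$ and $0<\alpha<1$, then
\[
\norm{u}_{C^{j+1,\alpha}(B_r)}\le
C\big(\norm{u}_{H^1(B_R)}+\norm{F}_{C^{j,\alpha}(B_R)}+\norm{f}_{Y}\big),
\]
where $Y=L^{d/(1-\alpha)}(B_R)$ if $j=0$, and $Y=C^{j-1,\alpha}(B_R)$ if $j\ge1$.
\end{enumerate}
In both cases $u$ belongs to the space on the left whenever the right-hand side is
finite. The constants depend on $d,\la,\Lambda$, the radii, the exponents, and the
modulus of continuity or H\"older norm of $N$. (The term $f$ is reduced to the term
$F$ by means of its Newtonian potential.) Since $N$ is real, $u$, $F$ and $f$ may be
complex valued.

\begin{proposition}\label{prop_regular}
Let $M$ satisfy \eqref{hp_elliptic} in $B_1$ and let $A\in L^q(B_1,\R^d)$, with
$d<q<\infty$. Suppose that $u\in H^1(B_1,\C)$ and
$\int\nabla_mu\cdot\overline{\nabla_m\phi}\,dz=0$ for all $\phi\in C_c^\infty(B_1,\C)$.
Assume that either
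\begin{enumerate}[(i)]
\item $k=0$, $0<\alpha\le1-d/q$ and
$\norm{M}_{C^{0,\omega}(B_1)}+\norm{A}_{L^q(B_1)}\le L$, or
\item $k\ge1$, $0<\alpha<1$ and
$\norm{M}_{C^{k-1,\alpha}(B_1)}+\norm{A}_{C^{k-1,\alpha}(B_1)}\le L$.
\end{enumerate}
Then $\norm{u}_{C^{k,\alpha}(B_{1/2})}\le C\norm{u}_{B_1}$, where $C$ depends only on
$d,\la,\Lambda,L,k,\alpha$ and, in case {\rm(i)}, on $q$ and $\omega$.
\end{proposition}

\begin{proof}
Identity \eqref{eq_agmon} holds here with the same proof. As $2q/(q-2)$ is below the
Sobolev exponent, for a cut-off function $\eta$ it gives
\[
\sqrt\la\norm{\nabla(\eta u)}\le\norm{uM\nabla\eta}+\norm{A\eta u}
\le\tfrac12\sqrt\la\norm{\nabla(\eta u)}+C\norm{u}_{B_1}.
\]
Thus $\norm{u}_{H^1(B_{3/4})}\le C\norm{u}_{B_1}$. Moreover $u$ solves
\eqref{eq_scalar} with $F=iuM^TA$ and $f=-A\cdot\nabla_mu$. We bootstrap on finitely
many shrinking balls containing $B_{1/2}$. Each membership below comes with a bound
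by $C\norm{u}_{B_1}$.

(i) Fix $0<\delta<1/d-1/q$. Suppose that $u\in W^{1,\ell}$ with $2\le\ell<q$, and set
$1/\ell_1:=\max\{1/q,1/\ell-\delta\}$. Since $1/\ell_1-1/q$ is nonnegative and larger
than $1/\ell-1/d$, the Sobolev embedding gives $Au\in L^{\ell_1}$. Hence
$F\in L^{\ell_1}$ and $f\in L^t$, where $1/t=1/\ell+1/q<\min\{1,1/\ell_1+1/d\}$. By
(a), $u\in W^{1,\ell_1}$. After finitely many steps we reach
$u\in W^{1,q}\subset C^{0,1-d/q}$.

(ii) Apply the previous argument with $q=d/(1-\alpha)$. Then $F\in C^{0,\alpha}$ and
$f\in L^q$, so $u\in C^{1,\alpha}$ by (b). If $u\in C^{j,\alpha}$ with $1\le j<k$,
then $F\in C^{j,\alpha}$ and $f\in C^{j-1,\alpha}$, so $u\in C^{j+1,\alpha}$.
\end{proof}

\section{Decay for the frozen operator}\label{sec_model}

Let $p$ and $D$ be as in Section \ref{subsec_hardy}. We call $v\in V(B_R)$ a
\emph{$D$-solution} in $B_R$ if $\int Dv\cdot\overline{D\phi}\,dz=0$ for all
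$\phi\in V_0(B_R)$. This notion is invariant under dilations and under translations
in $x$. The constants in this section depend on $p$ only through $K$ and $\kappa$.

\begin{lemma}[Caccioppoli inequality and tangential derivatives]\label{lemma_tangential}
Let $v$ be a $D$-solution in $B_R$ and let $0<r<R$. Then
\begin{equation}\label{ineq_caccio}
\norm{v}_{V(B_r)}\le\frac{2C_H}{R-r}\norm{v}_{B_R}.
\end{equation}
Moreover, each derivative $\partial_x^\beta v$ is a $D$-solution in $B_r$, and
$\norm{\partial_x^\beta v}_{B_r}\le C\norm{v}_{B_R}$ with $C$ independent of $v$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_R)$ equal $1$ on $B_r$, with $|\nabla\eta|\le2/(R-r)$. By
\eqref{ineq_coercive} and \eqref{eq_agmon},
$\norm{\eta v}_{V(B_R)}\le C_H\norm{v\nabla\eta}$, which gives \eqref{ineq_caccio}.

Let $r<r_1<R$. For small $h$ the quotients $(v(\cdot+he_j)-v)/h$, $j\le d-n$, are
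$D$-solutions in $B_{r_1}$, and they are bounded in $L^2(B_{r_1})$ by
$\norm{\nabla v}_{B_R}$. By \eqref{ineq_caccio} they are bounded in $V(B_r)$, so
their weak limit $\partial_{x_j}v$ is a $D$-solution in $B_r$. Its $L^2$ norm is
controlled by \eqref{ineq_caccio}, and we iterate.
\end{proof}

\begin{lemma}[Weighted estimate]\label{lemma_weighted}
Let $s<\kappa$ and $0<r<R$. There is $C$ such that every $D$-solution $v$ in $B_R$
satisfies
\[
\norm{|y|^{-s-1}v}_{B_r}\le C\norm{v}_{B_R}.
\]
\end{lemma}

\begin{proof}
For $s\le0$ this follows from \eqref{ineq_caccio}. It is therefore enough to take
$0<s<\kappa$ and to deduce the statement for $s$ from the statement for $s-1$.

Let $r<r_1<r_2<R$, let $0\le\eta\in C_c^\infty(B_{r_1})$ equal $1$ on $B_r$, and set
$w:=\eta\,(|y|+\e)^{-s}$ for $\e>0$. With $C$ independent of $\e$,
\[
|\nabla w|\le s\frac{w}{|y|}+C|y|^{-s},\qquad
|\nabla_x(wv)|\le C|y|^{-s}\big(|v|+|\nabla_xv|\big).
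\]
Therefore \eqref{ineq_hardy} and \eqref{eq_agmon} give
\[
\kappa\norm{wv/|y|}\le\norm{v\nabla w}+\norm{\nabla_x(wv)}
\le s\norm{wv/|y|}+C\norm{|y|^{-s}\big(|v|+|\nabla_xv|\big)}_{B_{r_1}}.
\]
The last term is at most $C\norm{v}_{B_R}$. This follows from Lemma
\ref{lemma_tangential} and from the statement for $s-1$, applied to $v$ and
$\partial_{x_j}v$ in $B_{r_2}$. The quantity $\norm{wv/|y|}$ is finite, because $w$
is bounded. Hence $(\kappa-s)\norm{wv/|y|}\le C\norm{v}_{B_R}$, and we let $\e\to0$.
\end{proof}

\begin{proposition}[Energy decay]\label{prop_model}
Let $\gamma\in(0,\gamma_1^*)$. There is $C=C(n,d,K,\gamma_1^*,\gamma)$ such that every
$D$-solution $v$ in $B_\rho$ satisfies
\[
\norm{v}_{V(B_{\tau\rho})}\le C\tau^{\gamma+\frac{d-2}{2}}\norm{v}_{V(B_\rho)}
\qquad\text{for all }\tau\in(0,1/4].
\]
\end{proposition}

\begin{proof}
By scaling, let $\rho=1$. Put $s:=\gamma+\frac{n-2}{2}<\kappa$ and note that
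$B'_{1/2}\times B''_{1/2}\subset B_{3/4}$. We use the Sobolev embedding in the
variable $x$ (no embedding is needed if $n=d$), and then Lemmas
\ref{lemma_tangential} and \ref{lemma_weighted} for $\partial_x^\beta v$ in
$B_{7/8}$:
\[
\int_{B''_{1/2}}|y|^{-2s-2}\sup_{x\in B'_{1/2}}|v(x,y)|^2\,dy
\le C\sum_{|\beta|\le d-n}\norm{|y|^{-s-1}\partial_x^\beta v}_{B_{3/4}}^2
\le C\norm{v}_{B_1}^2 .
\]
Integrating $|v|^2$ over $B'_{2\tau}\times B''_{2\tau}$, we obtain
\[
\norm{v}_{B_{2\tau}}^2\le C\tau^{d-n}\tau^{2s+2}\norm{v}_{B_1}^2
\le C\tau^{d+2\gamma}\norm{v}_{V(B_1)}^2 .
\]
It remains to apply \eqref{ineq_caccio} with radii $\tau$ and $2\tau$.
\end{proof}

\section{H\"older and Schauder estimates}\label{sec_main}

In this section the constants depend only on the quantities listed in the theorem
being proved.

\subsection{Decay for variable coefficients}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_decay}}]
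Fix $z_0=(x_0,0)\in B_r$. We proceed in three steps.

\smallskip
\textbf{Step 1. Freezing the coefficients.}
By \eqref{hp_structure}, $S:=N(z_0)^{1/2}$ is block diagonal, with blocks $S_1$ and
$S_3$. The matrix $O:=SM(z_0)^{-1}$ is orthogonal, since $S^2=M(z_0)^TM(z_0)$. For
$|z|<\rho_1:=(R-r)/\sqrt\Lambda$ we have $z_0+Sz\in B_R$, and we set
\[
\hat u(z):=u(z_0+Sz),\qquad \hat M(z):=OM(z_0+Sz)S^{-1},\qquad
\hat A(z):=OA(z_0+Sz).
\]
The covariant gradient $\hat D:=i\hat M\nabla+\hat A$ satisfies
$\hat D\hat u(z)=O(\nabla_mu)(z_0+Sz)$. Hence $\hat u$ is a weak solution of
$\hat D^*\hat D\hat u=0$ in $B_{\rho_1}$. The potential $\hat A$ has the form
\eqref{def_A}, with $\norm{\hat b}_{L^q(B_{\rho_1})}\le C$ and
\[
\hat a(x,\theta)=\frac{O\,a(x_0+S_1x,\theta_*)}{|S_3\theta|},\qquad
\theta_*:=\frac{S_3\theta}{|S_3\theta|}.
\]
In particular $\hat M(0)=\mathrm{Id}$ and $p:=\hat a(0,\cdot)=\tilde a(x_0,\cdot)$.

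This field satisfies \eqref{hp_p} with $K=L/\sqrt\la$. Indeed,
$p''(\theta)\cdot\theta=(M(z_0)^{-1}a(x_0,\theta_*))''\cdot\theta_*=0$ by
\eqref{hp_structure}, and the last condition in \eqref{hp_p} follows from
$\gamma_1(M,a)\ge\gamma_1^*$. Let $D$ be the corresponding frozen gradient. By
\eqref{hp_L} and \eqref{ineq_b}, for $\rho\le\rho_1$ and $f\in V(B_\rho)$,
\begin{equation}\label{ineq_close}
\lVert\hat Df-Df\rVert_{B_\rho}\le\e(\rho)\norm{f}_{V(B_\rho)},\qquad
\e(\rho):=C\big(\omega_1(\sqrt\Lambda\rho)+\omega_2(\sqrt\Lambda\rho)+\rho^{1-d/q}\big).
\end{equation}
The function $\e$ is nondecreasing, tends to $0$ with $\rho$, and does not depend on
$z_0$.

\smallskip
\textbf{Step 2. Comparison with a $D$-solution.}
Let $E(\rho):=\norm{\hat u}_{V(B_\rho)}$. By \eqref{ineq_coercive} and the Riesz
theorem there is $g\in V_0(B_\rho)$ such that
$\int Dg\cdot\overline{D\phi}=\int D\hat u\cdot\overline{D\phi}$ for all
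$\phi\in V_0(B_\rho)$. Thus $v:=\hat u-g$ is a $D$-solution in $B_\rho$. We take
$\phi=g$, subtract the equation of $\hat u$, and use \eqref{ineq_close}:
\[
\norm{Dg}^2=\int_{B_\rho}\Big((D-\hat D)\hat u\cdot\overline{Dg}
+\hat D\hat u\cdot\overline{(D-\hat D)g}\Big)dz
\le C\e(\rho)E(\rho)\norm{g}_{V(B_\rho)} .
\]
Hence $\norm{g}_{V(B_\rho)}\le C\e(\rho)E(\rho)$ by \eqref{ineq_coercive}. Now apply
Proposition \ref{prop_model} to $v$, with exponent
$\gamma':=(\gamma+\gamma_1^*)/2$. For $\tau\le1/4$ and $\rho\le\rho_1$,
\begin{equation}\label{ineq_step}
E(\tau\rho)\le\norm{v}_{V(B_{\tau\rho})}+\norm{g}_{V(B_\rho)}
\le C_1\big(\tau^{\gamma'+\frac{d-2}{2}}+\e(\rho)\big)E(\rho).
\end{equation}

\smallskip
\textbf{Step 3. Iteration.}
Put $\nu:=\gamma+\frac{d-2}{2}$. Fix $\tau\le1/4$ with
$C_1\tau^{\gamma'-\gamma}\le1/2$, and then $\rho_0\le\rho_1/2$ with
\[
C_1\e(\rho_0)\le\tau^\nu/2,\qquad C_H\,\e(2\rho_0)\le1/2 .
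\]
Then \eqref{ineq_step} gives $E(\tau\rho)\le\tau^\nu E(\rho)$ for $\rho\le\rho_0$. As
$E$ is nondecreasing, it follows that $E(\rho)\le C\rho^\nu E(\rho_0)$ for
$\rho\le\rho_0$.

To bound $E(\rho_0)$, let $\eta\in C_c^\infty(B_{2\rho_0})$ equal $1$ on
$B_{\rho_0}$. By \eqref{ineq_coercive}, \eqref{ineq_close} and \eqref{eq_agmon},
\[
\norm{\eta\hat u}_{V(B_{2\rho_0})}\le C_H\norm{D(\eta\hat u)}
\le C_H\lVert\hat u\,\hat M\nabla\eta\rVert+\tfrac12\norm{\eta\hat u}_{V(B_{2\rho_0})},
\]
so that $E(\rho_0)\le C\norm{u}_{B_R}$. Consequently
\[
\norm{\hat u}_{B_\rho}\le\rho E(\rho)\le C\rho^{\gamma+d/2}\norm{u}_{B_R}
\qquad\text{for }\rho\le\rho_0 .
\]
Since $B_{\sqrt\la\rho}(z_0)\subset z_0+SB_\rho$, this proves \eqref{ineq_decay} for
radii up to $\sqrt\la\rho_0$. For larger radii \eqref{ineq_decay} is trivial.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[\textbf{Proof of Theorems \ref{thm_holder} and \ref{thm_schauder}}]
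Set $k=0$ in the case of Theorem \ref{thm_holder}. In the case of Theorem
\ref{thm_schauder}, condition \eqref{hp_L} holds with
$\omega_1(t)=\omega_2(t)=t^\alpha$, $q=2d$ and a multiple of $L$. In both cases we may
therefore apply Theorem \ref{thm_decay} with $\gamma=k+\alpha$. We normalize
$\norm{u}_{B_R}=1$ and put $c:=(R-r)/(2R)<1/2$.

Let $z=(x,y)\in B_r\setminus\Sigma_0$ and $\delta:=c|y|$. The ball $B_\delta(z)$ does
not meet $\Sigma_0$, and it lies in $B_R\cap B_{2|y|}((x,0))$. The function
$u_\delta(\zeta):=u(z+\delta\zeta)$ solves the magnetic equation in $B_1$, with matrix
$M(z+\delta\zeta)$ and potential
\[
\delta A(z+\delta\zeta)=\frac{c}{|e+c\zeta''|}\,
a\Big(x+\delta\zeta',\frac{e+c\zeta''}{|e+c\zeta''|}\Big)+\delta\,b(z+\delta\zeta),
\qquad e:=\frac{y}{|y|}.
\]
Here $1/2\le|e+c\zeta''|\le3/2$, $\delta\le R$ and
$\norm{\delta\,b(z+\delta\,\cdot)}_{L^q(B_1)}\le\delta^{1-d/q}\norm{b}_{L^q(B_R)}$.
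Thus these coefficients satisfy hypothesis (i) of Proposition \ref{prop_regular} if
$k=0$, and hypothesis (ii) if $k\ge1$, uniformly in $z$. By that proposition and
\eqref{ineq_decay},
\[
\norm{u_\delta}_{C^{k,\alpha}(B_{1/2})}\le C\delta^{-d/2}\norm{u}_{B_\delta(z)}
\le C\delta^{k+\alpha}.
\]
Scaling back, we obtain
\begin{equation}\label{ineq_pointwise}
|\nabla^ju(z)|\le C|y|^{k+\alpha-j}\quad(0\le j\le k),\qquad
[\nabla^ku]_{C^{0,\alpha}(B_{c|y|/2}(z))}\le C .
\end{equation}

Let $\bar z=(\bar x,\bar y)$ be another point of $B_r\setminus\Sigma_0$. We claim that
\begin{equation}\label{ineq_final}
|\nabla^ku(z)-\nabla^ku(\bar z)|\le C|z-\bar z|^\alpha .
\end{equation}
If $|z-\bar z|<c|y|/2$, this is the second bound in \eqref{ineq_pointwise}. Otherwise
$|y|$ and $|\bar y|$ are both at most $(1+2/c)|z-\bar z|$, and \eqref{ineq_final}
follows from the first bound with $j=k$.

By \eqref{ineq_pointwise}, each $\nabla^ju$ with $j\le k$ extends continuously by zero
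to $\Sigma_0\cap B_r$. For $j<k$ we have $|\nabla^ju|\le C|y|^{1+\alpha}$, so the
extension is differentiable at the points of $\Sigma_0\cap B_r$, with zero derivative.
Hence $u\in C^k(B_r,\C)$, and $u,\dots,\nabla^ku$ vanish on $\Sigma_0\cap B_r$.
Finally, \eqref{ineq_pointwise} and \eqref{ineq_final} give
$\norm{u}_{C^{k,\alpha}(B_r)}\le C$. As $r<R$ is arbitrary, both theorems are proved.
\end{proof}

\end{document}
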